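\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp Ricci pinching and the Veronese manifolds]
{Sharp Ricci curvature pinching theorems\\ for minimal submanifolds in spheres\\
and the Veronese manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral inequality for closed three-dimensional minimal
submanifolds of the unit sphere, valid in every codimension. It yields the
optimal Ricci pinching constant in this dimension: $\Ric\ge\frac34$ forces the
submanifold to be totally geodesic or to cover the Veronese manifold
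$\mathbb{RP}^3\subset\mathbb S^8(1)$. The theorem extends to parallel mean
curvature in all space forms. In any dimension $n\ge2$, we show that a closed
minimal submanifold with $\Ric\ge\frac{n(n-1)}{2(n+1)}$ is simply connected
unless it is the Veronese manifold.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Since the work of Simons \cite{Simons}, a basic question about minimal
submanifolds of the unit sphere has been how close their curvature can come to
that of a great sphere. The question can be asked for the sectional curvature
$K$, the scalar curvature $\tau$ or the Ricci curvature $\Ric$. One of the
models is the \emph{Veronese manifold}. Put
$$
K_n=\tfrac{n}{2(n+1)}.
$$
The spherical harmonics of degree two immerse the $n$-sphere of curvature $K_n$
isometrically and minimally in the unit sphere of dimension
$\frac12n(n+3)-1$, and the image is an embedded $\mathbb{RP}^n$. For $n=3$ it
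lies in $\mathbb S^8(1)$ and has $K=\frac38$, $\Ric=\frac34$ and
$\tau=\frac94$.

For the sectional curvature, Itoh \cite{Itoh} proved that a closed minimal
submanifold with $K\ge K_n$ is totally geodesic or covers the Veronese
manifold. For the scalar curvature, one bounds the second fundamental form $h$,
because $\tau=n(n-1)-|h|^2$. Ge, Jia and Li \cite{GJL} recently showed that the
first gap of $|h|^2$ equals $n$ in every codimension when $n\ge3$.

For the Ricci curvature, Ejiri \cite{Ejiri} classified the closed simply
connected minimal submanifolds with $n\ge4$ and $\Ric\ge n-2$. His constant is
attained in even dimensions. Li \cite{Li} lowered it in odd dimensions, and Xu
and Gu \cite{XG} extended the theorem to parallel mean curvature. In dimension
three, Shen \cite{Shen} proved that $\Ric\ge1$ implies total geodesy. This
leaves the interval between $1$ and the Veronese value $\frac34$.

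More is known for the Lagrangian submanifolds of the nearly K\"ahler
$\mathbb S^6(1)$, which form a special class of minimal threefolds. For these,
Anti\'c, Djori\'c and Vrancken \cite{ADV} reached the bound $\Ric\ge\frac34$.
Hu, Sun and Yin \cite{HSY} then found the sharp conditions $\Ric\ge\frac18$ and
$\tau\ge\frac{23}8$. Both are attained by the Berger sphere of Dillen,
Verstraelen and Vrancken \cite{DVV}. These proofs use the identification of the
normal bundle with the tangent bundle, which suggests the following question.

\vskip2mm
{\bf Problem 1.} {\it Find the optimal Ricci pinching constant for
three-dimensional minimal submanifolds of the unit sphere, with no assumption
on the normal bundle or the codimension, and determine the extremal
submanifolds.}

\vskip2mm
Our main theorem solves this problem.

\begin{theorem}\label{thm:1.1}
Let $x:M^3\to\mathbb S^{3+p}(1)$, $p\ge1$, be a minimal isometric immersion of
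a connected complete manifold. If
$$
\Ric\ge\tfrac34,
$$
then either $x$ is totally geodesic, or $x$ is a Riemannian covering of a
Veronese manifold in a great sphere $\mathbb S^8(1)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:1.1} replaces the hypothesis $K\ge\frac38$ of Itoh's theorem
by its trace. Pointwise, the new hypothesis allows planes of negative
curvature. It also allows $|h|^2$ to be as large as $\frac{15}4$, which is
beyond the first gap. Finally, it shows that the conclusion of \cite{ADV} holds
for every minimal threefold in $\mathbb S^6(1)$.
\end{remark}

The proof works under a weaker assumption, which involves the scalar curvature
as well.

\begin{theorem}\label{thm:1.2}
The conclusion of Theorem \ref{thm:1.1} holds if the condition $\Ric\ge\frac34$
is replaced by
$$
\tau+6\Ric(v,v)\ge\tfrac{27}4\qquad\text{for all unit vectors }v.
$$
\end{theorem}

The next result is the sharp three-dimensional counterpart of the rigidity
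theorem of Xu and Gu. We write $\mathbb F^N(c)$ for the simply connected
complete space form of curvature $c\in\mathbb R$.

\begin{theorem}\label{thm:1.3}
Let $M^3$ be a connected complete submanifold of $\mathbb F^{3+p}(c)$ with
parallel mean curvature vector $\mathbf H$, and suppose that
$c+|\mathbf H|^2>0$. If
$$
\Ric\ge\tfrac34\bigl(c+|\mathbf H|^2\bigr),
$$
then either $M^3$ is a totally umbilical sphere, or it covers a Veronese
manifold in a totally umbilical $8$-sphere of curvature $c+|\mathbf H|^2$.
\end{theorem}

For $n\ge4$ the Clifford product of $\mathbb S^2$ and $\mathbb S^{n-2}$ has
$\Ric\ge\frac n2>(n-1)K_n$. Thus the Ricci curvature of the Veronese manifold
is no longer the threshold for total geodesy. It remains the exact threshold
for simple connectivity.

\begin{theorem}\label{thm:1.4}
Let $x:M^n\to\mathbb S^{n+p}(1)$, $n\ge2$, be a minimal isometric immersion of
a connected complete manifold with
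$$
\Ric\ge\tfrac{n(n-1)}{2(n+1)}.
$$
Then either $M^n$ is simply connected, or $x$ embeds $M^n$ as a Veronese
manifold.
\end{theorem}

\begin{remark}
The idea of adding the integrated commutation formula for the Ricci tensor to a
weighted Simons identity is taken from \cite{HSY}. For hypersurfaces it goes
back to Peng and Terng \cite{PT}. Lemmas \ref{lem:2.3} and \ref{lem:3.1} follow
\cite{HSY}. The Lagrangian algebra of that paper is replaced here by Lemmas
\ref{lem:3.2} and \ref{lem:3.3}, whose constants do not depend on the
codimension. The proof of Theorem \ref{thm:1.4} is independent of the others.
It sharpens the averaging argument of Lawson and Simons \cite{LS}, which by
itself requires $\Ric>\frac{n-1}2$. Extremal properties of Veronese manifolds
were also obtained from geodesics by Petrunin \cite{Petrunin}, for a different
pinching problem.
\end{remark}

The Veronese threefold, the Clifford hypersurface
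$\mathbb S^1\times\mathbb S^2$ and the Berger sphere of \cite{DVV} have
$(\tau,\min\Ric)$ equal to $(\frac94,\frac34)$, $(3,0)$ and
$(\frac{23}8,\frac18)$. These three points lie on one line. Hence the weight
$6$ in Theorem \ref{thm:1.2} cannot be lowered to $1$ without new extremals,
and one is led to ask whether they are the only ones.

\vskip2mm
{\bf Problem 2.} {\it Must a closed minimal threefold in a unit sphere with
$\tau+\Ric\ge3$ be totally geodesic or cover one of these three examples?}

\vskip2mm
A positive answer would contain Theorem \ref{thm:1.1}, the case $n=3$ of the
first gap theorem, and the scalar curvature theorem of \cite{HSY}. The
estimates below are not strong enough for this, and Problem 2 is left open.

Section \ref{sect:2} fixes the notation and derives two integral identities.
Section \ref{sect:3} contains three pointwise estimates and the resulting
integral inequality, Proposition \ref{prop:3.1}. The four theorems are proved
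in Section \ref{sect:4}.

\section{Preliminaries}\label{sect:2}

Submanifolds are smooth and immersed, and need not be orientable. We use the
following rigidity theorem.

\begin{lemma}[do Carmo--Wallach \cite{dCW}]\label{lem:2.1}
Up to an isometry of the target, every minimal isometric immersion of the round
$n$-sphere of curvature $K_n$ into a unit sphere is the standard immersion by
harmonics of degree two, followed by a totally geodesic inclusion.
\end{lemma}

Passing to the universal cover, we see that a connected complete minimal
submanifold of constant curvature $K_n$ covers a Veronese manifold.

In the rest of this section and in Section \ref{sect:3}, $M^3$ is minimal in
$\mathbb S^{3+p}(1)$. Let $\{e_1,e_2,e_3\}$ be a local orthonormal tangent
frame, and let $H_\alpha$ be the shape operators of an orthonormal normal
frame. Put
$$
h_{ij}=h(e_i,e_j),\qquad T_{ijk}=(\nabla h)(e_i,e_j,e_k).
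$$
These are normal vectors. By minimality and the Codazzi equation, $T$ is totally
symmetric and trace-free. Define
$$
S=\sum_\alpha H_\alpha^2,\qquad s=\tr S=|h|^2,\qquad E=S-\tfrac s3g,\qquad
\sigma=\sum_{\alpha,\beta}\langle H_\alpha,H_\beta\rangle^2,
$$
where $\langle X,Y\rangle=\tr(X^tY)$ for matrices. The Gauss equation gives
\begin{equation}\label{eqn:2.1}
\Ric=2g-S,\qquad \tau=6-s.
\end{equation}
We denote the eigenvalues of $E$ by $\nu_1\ge\nu_2\ge\nu_3$. A trace-free
symmetric $3\times3$ matrix $X$ satisfies $|Xv|^2\le\frac23|X|^2|v|^2$. Hence
$S\le\frac23sg$, and so
\begin{equation}\label{eqn:2.2}
0\le\nu_1\le\tfrac s3.
\end{equation}
A sum $\sum_{\rm cyc}$ runs over the cyclic permutations $(i,j,k)$ of
$(1,2,3)$. Indices after a comma denote covariant derivatives.

\begin{lemma}\label{lem:2.2}
If $M^3$ is closed, then
\begin{equation}\label{eqn:2.3}
0=\int_M\Bigl(s|T|^2+\tfrac12|\nabla s|^2+3s^2-s^3-6s|E|^2+s\sigma\Bigr)\dd M.
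\end{equation}
\end{lemma}

\begin{proof}
Simons' identity \cite{Simons} reads
$$
\tfrac12\Delta s=|T|^2+3s-\sum_{\alpha,\beta}|[H_\alpha,H_\beta]|^2-\sigma.
$$
Every trace-free symmetric $3\times3$ matrix satisfies
$\tr X^4=\frac12|X|^4$. Replace $X$ by $X+tY$ and compare the coefficients of
$t^2$ to get
$$
4\tr(X^2Y^2)+2\tr(XYXY)=|X|^2|Y|^2+2\langle X,Y\rangle^2.
$$
Since $|[X,Y]|^2=2\tr(X^2Y^2)-2\tr(XYXY)$, it follows that
$$
|[X,Y]|^2=6\tr(X^2Y^2)-|X|^2|Y|^2-2\langle X,Y\rangle^2.
$$
We sum over the pairs of shape operators and use $|S|^2=|E|^2+\frac13s^2$. This
gives $\sum_{\alpha,\beta}|[H_\alpha,H_\beta]|^2=6|E|^2+s^2-2\sigma$, and
therefore
$$
\tfrac12\Delta s=|T|^2+3s-s^2-6|E|^2+\sigma.
$$
Multiplication by $s$ and integration by parts give \eqref{eqn:2.3}.
\end{proof}

The second identity comes from a standard formula on closed Riemannian
manifolds. Let $B$ be a symmetric $2$-tensor. At each point, let $b_i$ be its
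eigenvalues and $K_{ij}$ the sectional curvatures in an orthonormal eigenframe.
Commuting derivatives gives
$$
\sum_{i,j,k}B_{ij}(B_{ik,jk}-B_{ik,kj})=\sum_{i\ne k}K_{ik}(b_i^2-b_ib_k)
=\sum_{i<j}K_{ij}(b_i-b_j)^2.
$$
Integrating both terms on the left by parts, we obtain
\begin{equation}\label{eqn:2.4}
0=\int_M\Bigl(\sum_{i,j,k}B_{ij,k}B_{ik,j}-|\Div B|^2
+\sum_{i<j}K_{ij}(b_i-b_j)^2\Bigr)\dd M.
\end{equation}

\begin{lemma}\label{lem:2.3}
If $M^3$ is closed, then
\begin{equation}\label{eqn:2.5}
0=\int_M\Bigl(\sum_{i,j,k}S_{ij,k}S_{ik,j}-\tfrac14|\nabla s|^2
+\bigl(3-\tfrac s2\bigr)|E|^2-9\det E\Bigr)\dd M.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eqn:2.4} to $B=S$. By \eqref{eqn:2.1} and the contracted Bianchi
identity, $\Div S=\frac12\nabla s$. In an eigenframe of $S$ and for distinct
$i,j,k$,
$$
K_{ij}=\tfrac12\tau-\Ric(e_k,e_k)=1-\tfrac s6+\nu_k.
$$
Because $\nu_1+\nu_2+\nu_3=0$, we have
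$\sum_{\rm cyc}(\nu_i-\nu_j)^2=3|E|^2$ and
$$
\sum_{\rm cyc}\nu_k(\nu_i-\nu_j)^2=\sum_{\rm cyc}\nu_k(\nu_k^2-4\nu_i\nu_j)
=3\det E-12\det E.
$$
So the curvature term in \eqref{eqn:2.4} equals $(3-\frac s2)|E|^2-9\det E$.
\end{proof}

\section{Algebraic estimates and an integral inequality}\label{sect:3}

The first term in \eqref{eqn:2.5} has no sign. We isolate its negative part in
Lemma \ref{lem:3.1}, and in Lemma \ref{lem:3.2} we bound that part by the term
$s|T|^2$ of \eqref{eqn:2.3}. Lemma \ref{lem:3.3} then estimates $\sigma$ by
intrinsic quantities.

Let $\varepsilon_{ijk}$ be the alternating symbol, and set
$$
P_{ijk}=\sum_m\langle h_{im},T_{mjk}\rangle,\qquad
W_{ij}=\sum_{a,b}\varepsilon_{iab}P_{abj},\qquad
A_{ij}=\tfrac12(W_{ij}+W_{ji}).
$$
The properties of $T$ give
\begin{equation}\label{eqn:3.1}
P_{ijk}=P_{ikj},\quad\sum_jP_{ijj}=0,\quad\sum_iP_{iik}=\tfrac12s_{,k},\quad
S_{ij,k}=P_{ijk}+P_{jik}.
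\end{equation}
In particular $\tr A=0$. Reversing the local orientation changes only the sign
of $A$, so $|A|^2$ is globally defined.

\begin{lemma}\label{lem:3.1}
At every point of $M^3$,
$$
\sum_{i,j,k}S_{ij,k}S_{ik,j}\ge\tfrac9{40}|\nabla s|^2-\tfrac13|A|^2.
$$
\end{lemma}

\begin{proof}
Write $\theta=\sum_{i,j,k}P_{ijk}P_{jik}$. By \eqref{eqn:3.1},
\begin{equation}\label{eqn:3.2}
\sum_{i,j,k}S_{ij,k}S_{ik,j}=|P|^2+3\theta
=\tfrac43(|P|^2+2\theta)-\tfrac13(|P|^2-\theta).
\end{equation}

The tensor $C_{ijk}=P_{ijk}+P_{jki}+P_{kij}$ is totally symmetric. It satisfies
$\sum_iC_{iik}=s_{,k}$ and $|C|^2=3(|P|^2+2\theta)$. For
$D_{ijk}=\delta_{ij}s_{,k}+\delta_{jk}s_{,i}+\delta_{ki}s_{,j}$ we have
$\langle C,D\rangle=3|\nabla s|^2$ and $|D|^2=15|\nabla s|^2$. The
Cauchy--Schwarz inequality gives $|C|^2\ge\frac35|\nabla s|^2$, that is,
\begin{equation}\label{eqn:3.3}
|P|^2+2\theta\ge\tfrac15|\nabla s|^2.
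\end{equation}

Next, the identity
$\sum_i\varepsilon_{iab}\varepsilon_{icd}
=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$ yields
$$
|W|^2=|P|^2-\theta,\qquad
\sum_{i,j}\varepsilon_{kij}W_{ij}=\sum_j(P_{jkj}-P_{kjj})=\tfrac12s_{,k}.
$$
Thus the skew-symmetric part of $W$ has squared norm $\frac18|\nabla s|^2$, and
\begin{equation}\label{eqn:3.4}
|P|^2-\theta=|A|^2+\tfrac18|\nabla s|^2.
\end{equation}
Insert \eqref{eqn:3.3} and \eqref{eqn:3.4} in \eqref{eqn:3.2}, and note that
$\frac4{15}-\frac1{24}=\frac9{40}$.
\end{proof}

\begin{lemma}\label{lem:3.2}
In every codimension,
$$
|A|^2\le\tfrac12s|T|^2.
$$
\end{lemma}

\begin{proof}
Choose the frame so that $A=\operatorname{diag}(a_1,a_2,a_3)$. For each cyclic
triple $(i,j,k)$ put $d_i=a_k-a_j$. Since $\tr A=0$, we have
$\sum_id_i^2=3|A|^2$. Using the definition of $W$ and then the symmetry of $T$,
we find
\begin{align*}
|A|^2&=\sum_ia_iW_{ii}=\sum_{\rm cyc}a_i(P_{jki}-P_{kij})
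=\sum_{\rm cyc}d_iP_{ijk}\\
&=\Bigl\langle\sum_id_ih_{ii},T_{123}\Bigr\rangle
+\sum_{\rm cyc}\bigl\langle h_{ij},\,d_iT_{jjk}+d_jT_{iik}\bigr\rangle.
\end{align*}
Counting the components of $T$ with their multiplicities gives
$$
|T|^2\ge6|T_{123}|^2+3\sum_{\rm cyc}\bigl(|T_{iik}|^2+|T_{jjk}|^2\bigr).
$$
Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
|A|^4&\le\Bigl(\tfrac16\Bigl|\sum_id_ih_{ii}\Bigr|^2
+\tfrac13\sum_{\rm cyc}(d_i^2+d_j^2)|h_{ij}|^2\Bigr)|T|^2\\
&\le|A|^2\Bigl(\tfrac12\sum_i|h_{ii}|^2+\sum_{i<j}|h_{ij}|^2\Bigr)|T|^2
=\tfrac12s|A|^2|T|^2.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:3.3}
In every codimension,
$$
\sigma\ge\tfrac15s^2+\tfrac{12}7|E|^2.
$$
\end{lemma}

\begin{proof}
Let $V$ be the five-dimensional space of trace-free symmetric matrices. Define
two self-adjoint operators on $V$ by
$$
\mathcal H(X)=\sum_\alpha\langle H_\alpha,X\rangle H_\alpha,\qquad
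\mathcal L(X)=\tfrac12(EX+XE)-\tfrac13\langle E,X\rangle g.
$$
For the Hilbert--Schmidt inner product we have
$$
|\mathcal H|^2=\sigma,\qquad\langle\mathcal H,\mathrm{Id}\rangle=s,\qquad
\langle\mathcal H,\mathcal L\rangle=\sum_\alpha\tr(EH_\alpha^2)=|E|^2.
$$

To compute $\mathcal L$, diagonalize $E$. The off-diagonal matrix
$e_i\otimes e_j+e_j\otimes e_i$ is an eigenvector of $\mathcal L$, with
eigenvalue $\frac12(\nu_i+\nu_j)=-\frac12\nu_k$. These three eigenvalues have
sum $0$, and their squares have sum $\frac14|E|^2$. On the diagonal matrices,
$\mathcal L$ is the compression of $E$ to the plane orthogonal to
$u=(1,1,1)/\sqrt3$. As $\langle Eu,u\rangle=0$, this compression has trace $0$
and squared norm $|E|^2-2|Eu|^2=\frac13|E|^2$. Therefore
$$
\langle\mathcal L,\mathrm{Id}\rangle=0,\qquad
|\mathcal L|^2=\tfrac7{12}|E|^2,\qquad|\mathrm{Id}|^2=5.
$$
The lemma is Bessel's inequality for $\mathcal H$ with respect to $\mathrm{Id}$
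and $\mathcal L$, the latter being omitted when $E=0$.
\end{proof}

\begin{proposition}\label{prop:3.1}
Every closed minimal submanifold $M^3$ of $\mathbb S^{3+p}(1)$ satisfies
\begin{equation}\label{eqn:3.5}
0\ge\int_M\Bigl(\tfrac7{20}|\nabla s|^2+F\Bigr)\dd M,
\end{equation}
where
$$
F=3s^2-s^3+s\sigma+(18-9s)|E|^2-54\det E.
$$
Moreover, at every point $F$ is bounded below by the intrinsic quantity
\begin{equation}\label{eqn:3.6}
G=\tfrac45s^2\bigl(\tfrac{15}4-s\bigr)
+\bigl(18-\tfrac{51}7s\bigr)|E|^2-54\det E.
\end{equation}
\end{proposition}

\begin{proof}
The sum of \eqref{eqn:2.3} and six times \eqref{eqn:2.5} is
$$
0=\int_M\Bigl(s|T|^2+6\sum_{i,j,k}S_{ij,k}S_{ik,j}-|\nabla s|^2+F\Bigr)\dd M.
$$
By Lemmas \ref{lem:3.1} and \ref{lem:3.2},
$$
6\sum_{i,j,k}S_{ij,k}S_{ik,j}\ge\tfrac{27}{20}|\nabla s|^2-2|A|^2
\ge\tfrac{27}{20}|\nabla s|^2-s|T|^2.
$$
This proves \eqref{eqn:3.5}. The inequality $F\ge G$ follows from Lemma
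\ref{lem:3.3}.
\end{proof}

\begin{remark}
Equality holds in \eqref{eqn:3.5} for the Veronese threefold, the Clifford
hypersurface and Cartan's minimal isoparametric hypersurface. Their values of
$(s,\sigma,|E|^2,\det E)$ are $(\frac{15}4,\frac{45}{16},0,0)$,
$(3,9,\frac32,\frac14)$ and $(6,36,6,-2)$, and in each case $F=0$. The last
example has $T\ne0$, so the constant in Lemma \ref{lem:3.2} is optimal.
\end{remark}

\section{Proofs of the pinching theorems}\label{sect:4}

We first determine the sign of $G$ under the pinching condition.

\begin{lemma}\label{lem:4.1}
Write $\nu=\nu_1$. At a point where $s+2\nu\le\frac{15}4$ we have $G\ge0$.
Equality holds only if $s=0$, or if $s=\frac{15}4$ and $E=0$.
\end{lemma}

\begin{proof}
The assumption gives $\frac{15}4-s\ge2\nu$ and $18\ge\frac{24}5(s+2\nu)$.
Inserting both in \eqref{eqn:3.6}, we get
\begin{equation}\label{eqn:4.1}
G\ge\tfrac85s^2\nu+\bigl(\tfrac{48}5\nu-\tfrac{87}{35}s\bigr)|E|^2-54\det E.
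\end{equation}
Put $t=\nu_2\nu_3$. Since $\nu_2+\nu_3=-\nu$ and $(\nu-\nu_2)(\nu-\nu_3)\ge0$,
we have
$$
-2\nu^2\le t\le\tfrac14\nu^2,\qquad|E|^2=2\nu^2-2t,\qquad\det E=\nu t.
$$
With $s$ and $\nu$ fixed, the right side of \eqref{eqn:4.1} is an affine
function of $t$. It is therefore enough to estimate it at the two ends of the
interval.

At $t=\frac14\nu^2$ we use \eqref{eqn:2.2}. The value is
$$
\nu\bigl(\tfrac85s^2-\tfrac{261}{70}s\nu+\tfrac9{10}\nu^2\bigr)
\ge\bigl(\tfrac85-\tfrac{87}{70}\bigr)s^2\nu=\tfrac5{14}s^2\nu.
$$
At $t=-2\nu^2$ we use
$\frac{522}{35}s\nu\le15s\nu\le\frac35s^2+\frac{375}4\nu^2$. The value is
$$
\nu\bigl(\tfrac85s^2-\tfrac{522}{35}s\nu+\tfrac{828}5\nu^2\bigr)\ge s^2\nu.
$$
Consequently $G\ge\frac5{14}s^2\nu\ge0$. If $G=0$ and $s>0$, then $\nu=0$.
Hence $E=0$, and \eqref{eqn:3.6} gives $s=\frac{15}4$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm:1.1} and \ref{thm:1.2}.}
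The condition $\Ric\ge\frac34$ implies $\tau\ge\frac94$, and hence
$\tau+6\Ric\ge\frac{27}4$. So it suffices to prove Theorem \ref{thm:1.2}.

By \eqref{eqn:2.1}, the least Ricci eigenvalue is $2-\frac s3-\nu$. The
hypothesis therefore reads
$$
(6-s)+6\bigl(2-\tfrac s3-\nu\bigr)\ge\tfrac{27}4,
\qquad\text{that is,}\qquad s+2\nu\le\tfrac{15}4.
$$
By \eqref{eqn:2.2}, $\frac s3+\nu\le\frac25(s+2\nu)\le\frac32$. Thus
$\Ric\ge\frac12$, and $M$ is closed by Myers' theorem.

Proposition \ref{prop:3.1} and Lemma \ref{lem:4.1} now show that $\nabla s=0$
and $G=0$ everywhere. If $s=0$, the immersion is totally geodesic. Otherwise
$s=\frac{15}4$ and $E=0$, so $\Ric=\frac34g$. A three-dimensional Einstein
manifold has constant sectional curvature, which here equals $\frac38=K_3$.
Lemma \ref{lem:2.1} completes the proof.
\qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{thm:1.3}.}
Put $\kappa=c+|\mathbf H|^2$, a positive constant. By Myers' theorem $M$ is
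closed. If $\mathbf H=0$, then $c>0$ and Theorem \ref{thm:1.1} applies after
scaling. Assume from now on that $\mathbf H\ne0$, and write
$$
h=h^\circ+\mathbf H\,g,\qquad B=\langle h^\circ,\mathbf H\rangle.
$$
Since $\mathbf H$ is parallel, $B$ is a trace-free Codazzi tensor. Formula
\eqref{eqn:2.4} becomes
\begin{equation}\label{eqn:4.2}
0=\int_M\bigl(|\nabla B|^2+\Sigma\bigr)\dd M,\qquad
\Sigma=\sum_{i<j}K_{ij}(b_i-b_j)^2.
\end{equation}

Order the eigenvalues of $B$ as $b_1\ge b_2\ge b_3$. In a corresponding
eigenframe put $\rho_i=\Ric(e_i,e_i)=\sum_{j\ne i}K_{ij}$. With
$\alpha=b_1-b_2$ and $\beta=b_2-b_3$, we have
\begin{equation}\label{eqn:4.3}
\Sigma=\rho_1\alpha(\alpha+\beta)+\rho_3\beta(\alpha+\beta)-\rho_2\alpha\beta.
\end{equation}
The Gauss equation gives
$$
\rho_i=2\kappa+b_i-\sum_j|h^\circ_{ij}|^2\le2\kappa+b_i.
$$
From $\rho_3\ge\frac34\kappa$ we obtain $b_3\ge-\frac54\kappa$. Then
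$b_2\le-\frac12b_3\le\frac58\kappa$, and so $\rho_2\le\frac{21}8\kappa$. Now
\eqref{eqn:4.3} yields
$$
\Sigma\ge\tfrac34\kappa(\alpha+\beta)^2-\tfrac{21}8\kappa\alpha\beta
\ge\tfrac3{32}\kappa(b_1-b_3)^2.
$$
By \eqref{eqn:4.2}, $B$ vanishes identically.

The rest is the classical reduction of pseudo-umbilical submanifolds. Realize
$\mathbb F^{3+p}(c)$ as Euclidean space if $c=0$. Otherwise realize it in the
quadric $\langle x,x\rangle=1/c$ of Euclidean or Minkowski space. Since $B=0$
and $\mathbf H$ is parallel, $\mathrm d\mathbf H=-|\mathbf H|^2\mathrm dx$.
Therefore
$$
x_0=\kappa^{-1}\bigl(|\mathbf H|^2x+\mathbf H\bigr)
$$
is a constant vector. If $c=0$, then $|x-x_0|$ is constant. If $c\ne0$, then
$$
\langle x,x_0\rangle=\langle x_0,x_0\rangle=\tfrac{|\mathbf H|^2}{c\kappa},
$$
and $x_0$ is timelike when $c<0$. In all cases $M$ lies in a geodesic sphere to
which $\mathbf H$ is normal. Hence $M$ is minimal in that sphere. The sphere
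has mean curvature vector $\mathbf H$ along $M$, so its curvature is $\kappa$.
We scale it to a unit sphere and apply Theorem \ref{thm:1.1}.
\qed

\vskip2mm
\noindent{\bf Proof of Theorem \ref{thm:1.4}.}
The hypothesis is $\Ric\ge(n-1)K_n$, so $M$ is closed. Suppose that $M$ is not
simply connected. Let $\gamma$ be a shortest noncontractible closed curve. It
is a closed geodesic, which we parametrize by arc length $t\in[0,\ell]$. Along
$\gamma$ choose locally a parallel orthonormal frame with $e_1=\gamma'$.

For $a\in\mathbb R^{n+p+1}$ set
$$
V_a=\sum_{k\ge2}\langle a,e_k\rangle e_k.
$$
This field does not depend on the choice of $e_2,\dots,e_n$, so it is periodic.
Its covariant derivative is $\sum_{k\ge2}\langle a,h_{1k}\rangle e_k$. The
second variation of length in the direction $V_a$ is nonnegative. Summing over
an orthonormal basis of vectors $a$, we obtain
\begin{equation}\label{eqn:4.5}
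0\le\int_0^\ell\Bigl(\sum_{k\ge2}|h_{1k}|^2-\Ric(e_1,e_1)\Bigr)\dd t.
\end{equation}

Let $y=x\circ\gamma$, a closed curve in Euclidean space. Then $y''=-y+h_{11}$,
so $|y''|^2=1+|h_{11}|^2$. By the Gauss equation,
$$
\sum_{k\ge2}|h_{1k}|^2=n-1-|h_{11}|^2-\Ric(e_1,e_1)
=n-|y''|^2-\Ric(e_1,e_1).
$$
Substituting in \eqref{eqn:4.5} gives
$$
\int_0^\ell|y''|^2\dd t\le\bigl(n-2(n-1)K_n\bigr)\ell=4K_n\ell.
$$
On the other hand, $y'$ has unit length and mean value zero. Wirtinger's
inequality gives $\int_0^\ell|y''|^2\dd t\ge4\pi^2/\ell$. It follows that
$$
\ell\ge\pi/\sqrt{K_n}.
$$

The two ends of a lift of $\gamma$ to the universal cover $\widetilde M$ are at
distance $\ell$, since a shorter path between them would project to a shorter
noncontractible loop. Thus $\widetilde M$ has $\Ric\ge(n-1)K_n$ and diameter at
least $\pi/\sqrt{K_n}$. By Myers' theorem and Cheng's maximal diameter theorem
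\cite{Cheng}, $\widetilde M$ is the round sphere of curvature $K_n$. By Lemma
\ref{lem:2.1}, $x$ covers a Veronese manifold. The latter has fundamental group
$\mathbb Z_2$ and $M$ is not simply connected, so the covering has one sheet.
\qed

\end{document}
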